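\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{;}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tm}{tm}

\title{\bf An Exact and Asymptotically Maximin Randomization Test for the Level of Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
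A researcher who clusters by county may want to check that counties in the same state are uncorrelated. The worst-case randomization test of Cai (2021) does this with few states and few counties, but it is conservative. We propose a test whose null rejection probability converges to exactly the nominal level, for fixed numbers of clusters and sub-clusters and arbitrary heterogeneity. We also determine how much power can be guaranteed against within-cluster correlation. No valid test based on the sub-cluster estimates guarantees more than an infeasible sign test that knows the regression coefficient but ignores the largest cluster. Exact tests attain this bound as the number of within-cluster pairs outside that cluster grows, uniformly over cluster sizes, variances and the strength of the correlation. The bound need not be attained in a fixed design, and we characterize the fixed designs in which any power can be guaranteed.
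\end{abstract}

\section{Introduction}

In the linear regression
\begin{equation}\label{eq:model}
Y_i=X_i\beta+W_i'\gamma+U_i,\qquad \E[X_iU_i]=0,\quad \E[W_iU_i]=0,
\end{equation}
inference on the scalar $\beta$ usually begins by sorting the observations into groups that are treated as independent. Two nested groupings are often available, such as states (clusters) and counties (sub-clusters). The finer one gives more precise inference, but only if sub-clusters in the same cluster are uncorrelated.

\citet{cai} showed that this hypothesis can be tested when the numbers of clusters and sub-clusters are both fixed. The obstacle is that the error in $\hat\beta$ enters every sub-cluster score and does not vanish. Cai's worst-case randomization (WCR) test maximizes a sign-test $p$-value over this error, and Theorem 1 of that paper states that the limiting null rejection probability is at most $\alpha$. The slack is large. In the homogeneous simulation designs reported there, the 5\% test rejects a true null at most 0.4\% of the time. This raises two questions: can the inequality be made an equality, and how much power must be lost because $\beta$ is unknown?

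We answer both. We split the sub-clusters into blocks that cut across clusters, rank the sub-cluster estimates within each block, and reflect whole blocks. The null rejection probability then converges to $\alpha$ for every pattern of variances (Theorem \ref{thm:size}). We add one condition to those of \citet{cai}, a law of large numbers for the squared regressor. Without it, no nontrivial rank test is exact (Proposition \ref{prop:lln}).

Our main result concerns power (Theorem \ref{thm:power}). When the variances are arbitrary, not knowing $\beta$ costs the largest cluster. Asymptotically it costs nothing more, and exactness is free. This holds whether there are a few large clusters, many small ones, or any mixture. The WCR test falls strictly short of the bound when the number of clusters is fixed. Theorem \ref{thm:fixed} shows that the bound can be strict in a fixed design, and gives a necessary and sufficient condition for nontrivial guaranteed power.

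The other tests of a fine clustering against a coarse one that we know of are those of \citet{im}, justified with many sub-clusters per cluster, and \citet{mnw}, justified with many clusters. Our ingredients have a longer history. Removing a nuisance parameter inside each block, so that a symmetry of the errors survives, is the idea behind the mosaic test of \citet{sbc} and the sign-flip contrasts of \citet{halk}. \citet{crs} combine clusters in order to apply sign changes. Ranks and medians within blocks go back to \citet{friedman} and \citet{bm}, and the linearization of smooth rank scores under heterogeneity to \citet{hajek}. Our upper bound adapts the classical invariance argument for the optimality of sign tests \citep{lr}. What is new is the sharp bound for this problem, and a choice of blocks and scores that attains it for all variances.

Section \ref{sec:test} presents the test and the main results. Section \ref{sec:compare} compares its power with that of the WCR test, and Section \ref{sec:conclusion} concludes. The appendices contain the proofs.

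\section{The Proposed Test}\label{sec:test}

\subsection{Model and Assumptions}

There are $r\ge2$ clusters. Cluster $k$ consists of the sub-clusters $j\in\J_k$, and we order the sizes $q_k=|\J_k|$ so that $q_1\ge\dots\ge q_r$. We call $(q_1,\dots,q_r)$ the \emph{design} and put $q=\sum_kq_k$. Sub-cluster $j$ contains the $n_j$ observations $i\in\I_j$. Let $\hat\beta$, $\hat\gamma$ and $\hat U_i$ come from the full-sample OLS fit of \eqref{eq:model}. The level $\alpha\in(0,1)$ is fixed throughout.

\begin{assumption}\label{as:1}
For $i\in\I_j$ we have $X_i=W_i'\Pi_j+\varepsilon_i$ with $\E[W_i\varepsilon_i]=0$. There are estimators with $\sqrt{n_j}(\hat\Pi_j-\Pi_j)=O_p(1)$.
\end{assumption}

\begin{assumption}\label{as:2}
The design is fixed, every $n_j\to\infty$, and $(\hat\beta,\hat\gamma)$ is consistent. The vector $S_n$ with entries $S_{n,j}=n_j^{-1/2}\sum_{i\in\I_j}\varepsilon_iU_i$ converges in distribution to $S\sim N(0,\Omega)$, with $\Omega$ nonsingular. The sums $n_j^{-1/2}\sum W_iU_i$, $n_j^{-1/2}\sum W_i\varepsilon_i$ and $n_j^{-1}\sum W_iW_i'$ over $\I_j$ are $O_p(1)$.
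\end{assumption}

These are the assumptions of \citet{cai}. We have written out the nondegeneracy and the three stochastic bounds that the proof there uses. The null hypothesis is that $\Omega$ is diagonal. Put $\hat\varepsilon_i=X_i-W_i'\hat\Pi_j$ and
\[
\hat H_j=\frac1{n_j}\sum_{i\in\I_j}\hat\varepsilon_i^2,\qquad
R_j=\frac{1}{n_j\hat H_j}\sum_{i\in\I_j}\hat\varepsilon_i\hat U_i .
\]
Thus $\hat\beta+R_j$ is an estimate of $\beta$ from sub-cluster $j$. Sub-clusters in which $\hat\varepsilon_i$ is identically zero are left out. Our one additional condition is the following.

\begin{assumption}\label{as:3}
There are constants $H_{n,j}>0$ such that $\hat H_j/H_{n,j}\to1$ in probability.
\end{assumption}

It follows from a law of large numbers for $\hat\varepsilon_i^2$ with a positive limit, and it is automatic if the regressors are nonrandom. The relative sizes of the $n_j$ are unrestricted.

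\subsection{Test Statistic and Critical Value}\label{sec:stat}

Up to a common shift, the $R_j$ behave under the null like independent centered normal variables with unknown variances. Reflecting a group of them about the unknown center preserves their joint law, and it reverses the ranks within the group wherever that center lies. The test is built on this fact.

Assume $q_2\ge2$. The researcher chooses a number of blocks $b\ge2$ and a target correlation $\rho_0$. All random choices below are independent of the data.

\paragraph{Trimming.} Discard clusters with a single sub-cluster, and discard $q_1-q_2$ sub-clusters of cluster 1. In the definition of the test, $q_k$ and $\J_k$ refer to what remains. Put
\[
Q=\sum_kq_k^2,\qquad w_j=\frac{q_k}{Q}\ \ (j\in\J_k),\qquad
\kappa=\frac2\pi\arcsin\rho_0,\qquad \tau_k=\kappa q_k .
\]
Call cluster $k$ \emph{large}, and write $k\in\Lg$, if $q_k\ge b^{-5}\sqrt Q$. Otherwise call it \emph{small} and write $k\in\Sm$.

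\paragraph{Blocks.} Independently for each cluster, put its sub-clusters in random order, put the $b$ blocks in random order, and deal the sub-clusters to the blocks cyclically. Let $l(j)$ be the block of $j$. The \emph{cell} of $j$ consists of the sub-clusters in block $l(j)$ whose clusters are of the same type, large or small, as that of $j$.

\paragraph{Scores.} Define
\[
\psi_j=\tanh\Big(\frac1\delta\sum_{i\in\mathrm{cell}(j)}w_i\sgn(R_j-R_i)\Big),\qquad
\delta=\begin{cases}Q^{-1/10}/b&\text{in large clusters,}\\ b^{-2}&\text{in small clusters.}\end{cases}
\]
This is a smoothed sign of $R_j$ relative to the weighted median of its cell.

\paragraph{Statistic.} For $g\in\mathbf G=\{-1,1\}^b$, let
\[
x_k(g)=\frac1{\sqrt{q_k}}\sum_{j\in\J_k}g_{l(j)}\psi_j,\qquad
\hat u_k=\frac1{\sqrt{q_k}}\sum_{j\in\J_k}(1-\psi_j^2),
\]
\[
\Lambda_u(x)=\min_t\sum_{k\in\Lg}(x_k-tu_k)^2-\min_t\sum_{k\in\Lg}\frac{(x_k-tu_k)^2}{1+\tau_k},
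\]
\[
T(g)=\Lambda_{\hat u}(x(g))+\sum_{k\in\Sm}\tau_kx_k(g)^2 .
\]
Let $\hat c$ be the $\lceil(1-\alpha)2^b\rceil$-th smallest of the values $T(g)$. The test $\phi_n$ rejects if $T(\one)>\hat c$. If $T(\one)=\hat c$, it rejects with probability
\[
\frac{\alpha2^b-\#\{g:T(g)>\hat c\}}{\#\{g:T(g)=\hat c\}} .
\]

\begin{theorem}\label{thm:size}
Under Assumptions \ref{as:1}--\ref{as:3} and the null hypothesis, for every $b$ and $\rho_0$,
\[
\lim_{n\to\infty}\E[\phi_n]=\alpha .
\]
\end{theorem}

Exactness uses only the blocks. The other choices serve power. Smoothing makes the effect of the estimated medians linear, and dealing at random makes this effect point in the same direction in every block. The vector $\hat u$ estimates that direction, and $\Lambda_{\hat u}$ projects it out. Only one dimension is lost, however many blocks there are.

Assumption \ref{as:3} cannot simply be dropped. A \emph{rank test} is one whose rejection probability depends only on the ordering of the $R_j$. Both our test and the WCR test are rank tests.

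\begin{proposition}\label{prop:lln}
Suppose that a rank test has limiting null rejection probability $\alpha$ for every sequence of distributions satisfying Assumptions \ref{as:1} and \ref{as:2}. Then it rejects with probability $\alpha$ at every strict ordering of the $R_j$.
\end{proposition}

\subsection{Power}

We study power in the Gaussian experiment that arises as $n_j\to\infty$:
\begin{equation}\label{eq:limit}
R_j=\theta+\sigma_jZ_j,\qquad Z_j=\sqrt\rho\,V_k+\sqrt{1-\rho}\,e_j\qquad(j\in\J_k).
\end{equation}
The $V_k$ and $e_j$ are independent standard normal variables, the scales $\sigma_j>0$ are arbitrary, and $\rho\in[0,1)$ is the within-cluster correlation. This is the limit of Model 1 in \citet{cai}, with unrestricted heterogeneity. Appendix \ref{app:size} shows that, for every test we construct, the rejection probability in the regression differs by $o(1)$ from its Gaussian counterpart.

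A test is a function $\phi(R)\in[0,1]$ that is unchanged when a constant is added to all $R_j$, so we may take $\theta=0$. It is \emph{valid} if $\E_{0,\sigma}\phi\le\alpha$ for all $\sigma$, and \emph{exact} if equality holds for all $\sigma$. Its \emph{guaranteed power} is $\inf_\sigma\E_{\rho,\sigma}\phi$. Let $\pi_V(\rho)$ and $\pi_E(\rho)$ be the suprema of guaranteed power over valid and over exact tests.

Our benchmark is an infeasible test that knows $\theta$ but does not see cluster 1. Let $\pi^*(\rho)$ be the power of the level-$\alpha$ Neyman--Pearson test of correlation $0$ against correlation $\rho$, based on the signs
\[
\sgn(R_j-\theta),\qquad j\notin\J_1 .
\]
It does not depend on $\sigma$. The relevant measure of the size of a design is
\[
D=\sum_{k\ge2}q_k(q_k-1).
\]

\begin{theorem}\label{thm:power}
\leavevmode
\begin{enumerate}
\item[(a)] For every design and every $\rho\in[0,1)$, $\ \pi_E(\rho)\le\pi_V(\rho)\le\pi^*(\rho)$.
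\item[(b)] Along every sequence of designs with $D\to\infty$,
\[
\sup_{0\le\rho<1}\big\{\pi^*(\rho)-\pi_E(\rho)\big\}\to0 .
\]
\item[(c)] Let $D\to\infty$, $b\to\infty$, $\log b/\log D\to0$ and $\rho=O(D^{-1/2})$. Then the test of Section \ref{sec:stat} with $\rho_0=\rho$ has guaranteed power $\pi^*(\rho)+o(1)$.
\end{enumerate}
\end{theorem}

The reason for (a) is that a cluster much more precise than the rest cannot reveal its own shock, which looks like a change in $\theta$. Part (c) covers the range in which power is nontrivial. When $\rho\sqrt D\to\infty$, guaranteed power tending to one is possible. We prove this with our test on a subset of the sub-clusters and three simpler exact tests.

\begin{remark}
If the retained clusters have equal sizes, $T$ depends on $\rho_0>0$ only through a positive factor. A single test is then asymptotically maximin at all $\rho=O(D^{-1/2})$ simultaneously.
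\end{remark}

One might hope that $\pi_V=\pi^*$ in every fixed design. The next result shows that this is false. With two clusters and $q_2=2$, it gives $\pi_V(\rho)=\alpha$, whereas $\pi^*(\rho)>\alpha$.

\begin{theorem}\label{thm:fixed}
Let $0<\rho<1$. If $\sum_{k\ge2}(q_k-1)\le1$, then $\pi_V(\rho)=\alpha$. Otherwise
\[
\pi_E(\rho)\ge\alpha+\frac{\min(\alpha,1-\alpha)}{8\pi}\,\rho .
\]
\end{theorem}

Thus exact tests can guarantee nontrivial power in precisely the designs where valid tests can.

\subsection{Implementation}

The choice $b=\lceil\log_2Q\rceil$ meets the conditions of Theorem \ref{thm:power}(c) and requires at most $2Q$ sign changes. Each $T(g)$ involves two one-parameter least squares fits. In a small design with $m$ sub-clusters per cluster, $b=m$ is natural, since every block then contains one sub-cluster from each cluster. Because $T(g)=T(-g)$, the rejection probability is at most $2^{b-1}\alpha$, so $b\ge6$ is desirable at the 5\% level. The random blocks should be drawn once, before looking at the outcome. Rejecting only when $T(\one)>\hat c$ avoids random tie-breaking and remains valid.

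\subsection{Comparison with Existing Tests}

The WCR test computes
\[
T^{\mathrm{WCR}}=\min_t\sum_k\Big|\sum_{j\in\J_k}\sgn(R_j-t)\Big|,
\]
where $t$ ranges over values other than the $R_j$. It refers this statistic to the law of $\sum_k|B_k|$, where the $B_k$ are independent sums of $q_k$ fair signs.\footnote{We count ties in favor of the null, as the proof in \citet{cai} does. The feasible $p$-value displayed there has a strict inequality.} The minimization can remove the contribution of an entire cluster, while the reference law still includes it. Our reference law is computed after the same centering as the statistic.

The test of \citet{im} for the level of clustering, and those of \citet{mnw}, allow unrestricted dependence within sub-clusters, whereas we follow \citet{cai} in needing a central limit theorem there. The mosaic test of \citet{sbc} is valid in finite samples under an invariance of the individual errors, such as local exchangeability, which we do not assume. None of these papers gives a maximin power bound.

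\section{Power Comparisons}\label{sec:compare}

The comparisons in this section are analytical.

\paragraph{A fixed design.} Take two clusters with $m$ sub-clusters each, and $b=m$. Our test reduces to the two-sided sign test on the $m$ within-block differences. If $\sigma_j$ is constant within each cluster, these differences have common correlation $\rho$. The likelihood ratio of their signs is even and convex in the sum of the signs, so the power is exactly $\pi^*(\rho)$. It tends to $\min(1,2^{m-1}\alpha)$ as $\rho\to1$.

Now let $m=8$ and $\alpha=0.05$. The power of our test tends to one as $\rho\to1$. Taking $t$ at the median of cluster 1 shows that $T^{\mathrm{WCR}}\le8$ for all data. The WCR $p$-value is therefore at least $P(|B_1+B_2|\ge8)=5034/65536>0.05$, and that test never rejects.

\paragraph{A fixed number of clusters.} Let $r$ be fixed, $q_k=m\to\infty$ and $2\rho m/\pi\to\tau>0$. By Theorem \ref{thm:power}(c) and Step 1 of its proof, the guaranteed power of our test converges to
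\begin{equation}\label{eq:ours}
P\{(1+\tau)\chi^2_{r-1}>\chi^2_{r-1,1-\alpha}\}.
\end{equation}
For the WCR test, shrink the scales in cluster 1 to zero and take $t$ at the median of that cluster. With probability tending to one, $T^{\mathrm{WCR}}\le1+\sum_{k\ge2}|\sum_{j\in\J_k}\sgn Z_j|$. Its guaranteed power is therefore asymptotically at most
\begin{equation}\label{eq:wcr}
P\Big\{\sqrt{1+\tau}\sum_{k=2}^r|N_k|\ge c_r\Big\},
\end{equation}
where the $N_k$ are independent standard normal variables and $c_r$ is the $1-\alpha$ quantile of $\sum_{k=1}^r|N_k|$. This is the power of a test of size strictly below $\alpha$, in a problem where \eqref{eq:ours} is the Neyman--Pearson power. Hence \eqref{eq:wcr} is strictly smaller than \eqref{eq:ours} for every $r$ and $\tau$. Table \ref{tab:power} gives some values.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
$\tau$&0&3&8&24\\
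\midrule
Proposed test, \eqref{eq:ours}&0.050&0.327&0.514&0.695\\
WCR test, upper bound \eqref{eq:wcr}&0.002&0.114&0.292&0.527\\
\bottomrule
\end{tabular}
\caption{Limiting guaranteed power with $r=2$ and $\alpha=0.05$. Here $c_2\approx3.163$.}\label{tab:power}
\end{table}

\section{Conclusion}\label{sec:conclusion}

The level of clustering can be tested without conservativeness when both clusters and sub-clusters are few. Under arbitrary heterogeneity, the best guaranteed power is asymptotically that of the infeasible sign test without the largest cluster, and exact tests attain it.

These results have limits. The bound concerns tests based on the sub-cluster estimates, and power is measured against a common within-cluster correlation. We do not claim that our test beats the WCR test in every design and at every $\sigma$. Theorem \ref{thm:power} gives no rate of convergence, and the value of $\pi_V$ in a general fixed design remains open.

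\appendix

\section{Proofs of Theorem \ref{thm:size} and Proposition \ref{prop:lln}}\label{app:size}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The first step is the expansion of \citet{cai}. All sums are over $\I_j$. Assumptions \ref{as:1} and \ref{as:2} give $n_j^{-1/2}\sum W_i\hat\varepsilon_i=O_p(1)$ and $n_j^{-1/2}\sum\hat\varepsilon_iU_i=S_{n,j}+o_p(1)$. Since $X_i=\hat\varepsilon_i+W_i'\hat\Pi_j$,
\begin{align*}
\sqrt{n_j}\,\hat H_j(R_j+\hat\beta-\beta)
&=n_j^{-1/2}\sum\hat\varepsilon_iU_i-\{\hat\Pi_j(\hat\beta-\beta)+\hat\gamma-\gamma\}'\,n_j^{-1/2}\sum W_i\hat\varepsilon_i\\
&=S_{n,j}+o_p(1).
\end{align*}
By Assumption \ref{as:3}, $R+(\hat\beta-\beta)\one=C_n\tilde S_n$, where $C_n=\diag(1/(\sqrt{n_j}H_{n,j}))$ is nonrandom and $\tilde S_n$ converges in distribution to $S$.

Weak convergence to a nonsingular normal law is uniform over convex sets \citep[Theorem 4.2]{rao}. Let $\phi$ be a shift-invariant test that is constant on each of finitely many disjoint convex sets, which together cover all but a Lebesgue-null set. This includes all rank tests and all other tests constructed in this paper. The preimages of these sets under $C_n$ are convex, so
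\[
\E\phi(R)-\E\phi(C_nS)\to0,
\]
however $C_n$ varies with $n$.

Under the null, $C_nS$ has independent symmetric coordinates. Condition on the blocks. Changing the sign of all coordinates in one block preserves the law of $C_nS$, changes the sign of the $\psi_j$ in that block, and leaves $\hat u$ unchanged. Hence $T(g)$ is the value of $T(\one)$ at the data reflected by $g$. By the definition of the rejection rule, the average of the test over the $2^b$ reflections is $\alpha$. This is the argument of \citet{hoeffding}, and it gives $\E\phi(C_nS)=\alpha$ for every $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lln}]
Take no controls and $n_j=n$ for all $j$. Let $N_j$ be independent standard normal variables. For $i\in\I_j$, let $X_i$ equal a positive constant $x_j^+$ if $N_j>0$ and a positive constant $x_j^-$ otherwise, and let $U_i=N_j/(\sqrt nX_i)$. Then $S_{n,j}=N_j$, so Assumptions \ref{as:1} and \ref{as:2} and the null hold. Up to a common shift, $\sqrt nR_j=N_j/(x_j^\pm)^2$.

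Fix an ordering $o$ of the sub-clusters. By separating the constants widely, we can ensure with probability arbitrarily near one that the positive values are ordered as in $o$, and that the negative values are too. The full ordering is then obtained from $o$ by moving a uniformly random subset to the front. This is an inverse riffle shuffle. If $\mathsf K$ is its transition matrix, exactness gives $\mathsf K\phi=\alpha\one$. The eigenvalues of $\mathsf K$ are $1,1/2,\dots,2^{1-q}$ \citep{bd}, so it is invertible. Since $\mathsf K\one=\one$, we get $\phi=\alpha\one$.
\end{proof}

\section{Proofs of Theorem \ref{thm:power}(a) and Theorem \ref{thm:fixed}}\label{app:upper}

From now on $\theta=0$ and $s_j=\sgn Z_j$. Neyman--Pearson power is a concave function of the level, so it is continuous on $(0,1)$.

\begin{proof}[Proof of Theorem \ref{thm:power}(a)]
Let $\phi$ be valid. Set $\sigma_j=1$ on $\J_1$. For $j\notin\J_1$, draw $\log\sigma_j$ independently and uniformly from $[K,2K]$.

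For fixed $z\ne0$ and $c$, the laws of $\sigma_jz-c$ and $\sigma_j\sgn z$ are at total variation distance $o(1)$ as $K\to\infty$. Indeed, multiplication by $|z|$ shifts $\log\sigma_j$ by a fixed amount. The additive shift is negligible because the density of $\sigma_j$ has total variation $O(e^{-K})$.

Subtract $\sqrt\rho V_1$ from all coordinates, which leaves $\phi$ unchanged. Condition on $V_1$ and $(Z_j)_{j\notin\J_1}$, and apply dominated convergence. The average power is $\E_\rho\bar\phi_K(s)+o(1)$, where
\[
\bar\phi_K(s)=\E\,\phi\big((\sqrt{1-\rho}\,e_j)_{j\in\J_1},(\sigma_js_j)_{j\notin\J_1}\big)
\]
and this expectation is over $e$ and $\sigma$. The same argument under the null, with $\sigma_j=\sqrt{1-\rho}$ on $\J_1$, gives $\E_0\bar\phi_K(s)\le\alpha+o(1)$. So $\bar\phi_K$ is a test of level $\alpha+o(1)$ based on the signs outside cluster 1, and its power is at most $\pi^*(\rho)+o(1)$. Guaranteed power is at most average power.
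\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Suppose $\sum_{k\ge2}(q_k-1)\le1$. If the sum is zero, then $\pi^*=\alpha$. If it is one, repeat the preceding proof, but give one member $j_0$ of cluster 2 the scale $1/K$. After the subtraction, its coordinate is $Z_{j_0}/K-\sqrt\rho V_1$. In total variation, this can be replaced by an $N(0,\rho)$ variable independent of the rest. The remaining signs outside cluster 1 come from distinct clusters, so they are independent and fair. The average power is thus within $o(1)$ of an average of null rejection probabilities, and $\pi_V=\alpha$.

Otherwise $q_2\ge3$ or $q_3\ge2$. In each case we construct a statistic $\Xi$ with $|\Xi|\le8$, null mean zero, and $\E_{\rho,\sigma}\Xi\ge\rho/\pi$ for all $\sigma$. The test $\alpha+\min(\alpha,1-\alpha)\Xi/8$ then proves the claim.

We use the following fact. If $\{j,j'\}$ and $\{i,i'\}$ are disjoint, then $\sgn(R_j-R_{j'})\sgn(R_i-R_{i'})$ has mean zero under the null. Suppose also that $j$ and $i$ lie in one cluster and that $j'$ and $i'$ lie outside it. Under the alternative the two differences have nonnegative correlation. If $\sigma_j\ge\sigma_{j'}$ and $\sigma_i\ge\sigma_{i'}$, the correlation is at least $\rho/2$, and the mean of the product is at least $(2/\pi)\arcsin(\rho/2)\ge\rho/\pi$.

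If $q_2\ge3$, form three disjoint pairs, each with one member from cluster 1 and one from cluster 2. Let $d_1,d_2,d_3$ be the signs of their differences, and put $\Xi=d_1d_2+d_1d_3+d_2d_3$. In two of the pairs, the same cluster has the weakly larger scale.

If $q_3\ge2$, take two estimates $R_{k1},R_{k2}$ from each of three clusters, and put
\begin{equation}\label{eq:triple}
\Xi=\sum_{k=1}^3\Big(\sum_{k'\ne k}\sgn(R_{k1}-R_{k'1})\Big)\Big(\sum_{k''\ne k}\sgn(R_{k2}-R_{k''2})\Big).
\end{equation}
This is the inner product of two permutations of $(-2,0,2)$, so $|\Xi|\le8$. Choose one index minimizing $\sigma_{k1}$ and one minimizing $\sigma_{k2}$. Some $k$ differs from both, and it contributes a term with mean at least $\rho/\pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:power}(c)}\label{app:local}

We work in the trimmed design. Trimming changes neither $D$ nor $\pi^*$, and $D\le Q\le4D$. Fix an arbitrary sequence of scale vectors $\sigma$, and write $P_0$ and $P_\rho$ for the null and alternative laws. By part (a), it suffices to show that the power is at least $\pi^*-o(1)$. We may pass to subsequences freely.

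The covariance matrix of $Z$ is $I+\Delta$, where $\|\Delta\|_F^2\le\rho^2Q$ and the eigenvalues of $\Delta$ are at least $-\rho$. Hence the Kullback--Leibler divergence of $P_\rho$ from $P_0$ is at most $\rho^2Q/2$ once $\rho\le1/2$. If $\rho\sqrt D\to0$, both the power and $\pi^*$ tend to $\alpha$. We therefore assume that $\rho\sqrt D$ has a positive finite limit. The divergence is then bounded, so events that are negligible under $P_0$ are negligible under $P_\rho$.

We have $\sum_k\tau_k^2=O(1)$, $\max_{k\in\Sm}\tau_k=O(b^{-5})$ and $|\Lg|\le b^{10}=Q^{o(1)}$. We may assume that
\[
\nu=\frac{\kappa^2}2\sum_{k\in\Sm}q_k(q_k-1)
\]
converges. Put $B_k=\sum_{j\in\J_k}s_j$ and $y=(B_k/\sqrt{q_k})_{k\in\Lg}$. If $\Lg$ is empty, all terms involving it are omitted. Otherwise it contains clusters 1 and 2.

\subsection*{Step 1. Gaussian approximation of the signs}

Given $V_k=v$, the signs in cluster $k$ are independent with mean
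\[
\mu(v)=2\Phi\big(v\sqrt{\rho/(1-\rho)}\big)-1 .
\]
Thus $B_k$ is sufficient for these signs. We have $\E\mu(V_k)^2=\kappa$, and Taylor's theorem gives
\[
|\mu(v)|\le C\sqrt\rho\,|v|,\qquad |\mu(v)-\sqrt\kappa\,v|\le C\rho^{3/2}(|v|+|v|^3).
\]

\emph{Large clusters.} Add to $B_k$ an independent uniform variable on $(-1,1)$, which loses no information, and divide by $\sqrt{q_k}$. Call the result $\tilde y_k$. We use the local limit theorem for the binomial law in its $L^1$ form \citep{prokhorov}: uniformly over $|\mu(v)|\le1/2$, the conditional law of $\tilde y_k$ is within $Cq_k^{-1/2}$ of $N(\sqrt{q_k}\mu(v),1-\mu(v)^2)$ in total variation. That normal law is within $C(\mu(v)^2+\sqrt{q_k}|\mu(v)-\sqrt\kappa v|)$ of $N(\sqrt{\tau_k}v,1)$.

Integrate over $v$, using $P(|\mu(V_k)|>1/2)\le4\kappa$. The law of $\tilde y_k$ is within $C(q_k^{-1/2}+\rho)$ of $N(0,1+\tau_k)$. Summing over $\Lg$, the law of $\tilde y$ is within $o(1)$ of $N(0,I+\diag(\tau))$ under $P_\rho$. Likewise it is within $o(1)$ of $N(0,I)$ under $P_0$.

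\emph{Small clusters.} The likelihood ratio of the signs in cluster $k$ is
\[
\E_V\prod_{j\in\J_k}(1+s_j\mu(V_k))=1+\xi_k+r_k,\qquad \xi_k=\frac\kappa2(B_k^2-q_k),
\]
where $r_k$ collects the products of $4,6,\dots$ distinct signs. These products are orthonormal under $P_0$. Since $\E\mu^{2i}\le(C\rho)^i(2i-1)!!$ and $((2i-1)!!)^2\le(2i)!$,
\[
\E_0r_k^2=\sum_{i\ge2}\binom{q_k}{2i}(\E\mu^{2i})^2\le\sum_{i\ge2}(C\rho q_k)^{2i}\le C\tau_k^4 .
\]
Also $\E_0\xi_k^4\le C\tau_k^4$, $\sum_\Sm\E_0\xi_k^2=\nu$ and $\sum_\Sm\tau_k^4\to0$.

It follows that $\sum r_k$, $\sum r_k^2$, $\max|\xi_k|$ and $\sum\xi_k^2-\nu$ tend to zero in probability. The log-likelihood ratio of all the small clusters is therefore $\sum_\Sm\xi_k-\nu/2+o_p(1)$. By Lyapunov's theorem, $\sum_\Sm\xi_k$ is asymptotically $N(0,\nu)$ under $P_0$. By Le Cam's third lemma, it is asymptotically $N(\nu,\nu)$ under $P_\rho$.

\subsection*{Step 2. Losing one direction costs at most the largest cluster}

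For a nonzero $u\in\mathbf R^\Lg$, let the columns of $O$ be an orthonormal basis of $u^\perp$. Let $\mathcal E_u$ be the problem of testing, from $O'y^G$ and an independent $\zeta$,
\[
y^G\sim N(0,I),\ \zeta\sim N(0,\nu)\quad\text{against}\quad y^G\sim N(0,I+\diag(\tau)),\ \zeta\sim N(\nu,\nu).
\]
Write $\pi(\mathcal E_u)$ for its Neyman--Pearson power at level $\alpha$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $O'\diag(\tau)O$. Cauchy's interlacing theorem gives $\tau_{i+1}\le\lambda_i\le\tau_i$, and so
\begin{equation}\label{eq:signal}
\kappa^2D\le\sum_i\lambda_i^2+2\nu\le\kappa^2Q .
\end{equation}
If $u$ is the first coordinate vector $\mathbf e_1$, then $\lambda_i=\tau_{i+1}$. Multiplying a coordinate by $a\in[0,1]$ and adding independent $N(0,1-a^2)$ noise preserves its null law and turns $\lambda_i$ into $a^2\lambda_i$. Hence $\pi(\mathcal E_u)\ge\pi(\mathcal E_{\mathbf e_1})$.

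Next, $\pi^*\le\pi(\mathcal E_{\mathbf e_1})+o(1)$. The large clusters other than cluster 1 can be replaced by their Gaussian counterparts, by the total variation bound of Step 1. For the small clusters, recall that a problem with likelihood ratio $L$ has Neyman--Pearson power
\[
\inf_{0\le c\le1/\alpha}\{c\alpha+1-\E_0\min(L,c)\}.
\]
Here $L=L_\Lg L_\Sm$ with independent factors. The functions $x\mapsto\E_0\min(L_\Lg x,c)$ are uniformly bounded and 1-Lipschitz. By Step 1, we may therefore replace $L_\Sm$ by $e^{\zeta-\nu/2}$. We conclude that, for any sequence $u$,
\begin{equation}\label{eq:envelope}
\pi^*\le\pi(\mathcal E_u)+o(1).
\end{equation}

Finally, $\Lambda_u(x)=x'M_ux$ with $M_u=O\{I-(I+O'\diag(\tau)O)^{-1}\}O'$. So twice the log-likelihood ratio in $\mathcal E_u$ equals, up to a constant,
\[
T^G=\Lambda_u(y^G)-\tr M_u+2\zeta .
\]

\subsection*{Step 3. Linearization of the statistic}

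Define the quadratic form in the signs
\[
f(s)=\Lambda_u(y)-\tr M_u+\kappa\sum_{k\in\Sm}(B_k^2-q_k),
\]
and let $s^g_j=g_{l(j)}s_j$. We show that there are a nonrandom $u$, and a random $C_0$ not depending on $g$, such that
\begin{equation}\label{eq:linear}
T(g)-C_0-f(s^g)\to0\quad\text{in $P_0$-probability,}
\end{equation}
with probability bounds that are uniform in $g$.

Let $\Psi=\tanh$ and $a_j=|R_j|$. Let $\J_{kl}$ be the part of $\J_k$ in block $l$, with $m_{kl}$ elements, and put $B_{kl}=\sum_{j\in\J_{kl}}s_j$. Let $\mathcal F$ be generated by the blocks and the $a_j$. Under $P_0$, the $s_j$ are independent fair signs given $\mathcal F$. Since $\sgn(R_j-R_i)$ equals $s_j$ if $a_i<a_j$ and $-s_i$ if $a_i>a_j$,
\[
\psi_j=\Psi\Big(\frac{s_jt_j-\eta_j}\delta\Big),\qquad
t_j=\sum_{\substack{i\in\mathrm{cell}(j)\\a_i<a_j}}w_i,\qquad
\eta_j=\sum_{\substack{i\in\mathrm{cell}(j)\\a_i>a_j}}w_is_i .
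\]
The weights sum to one. They are at most $\omega$, where $\omega=Q^{-1/2}$ in large clusters and $\omega=b^{-5}Q^{-1/2}$ in small ones. Thus $\E[\eta_j^2\mid\mathcal F]\le\omega$. Within a cell, the $t_j$ are the left endpoints of consecutive intervals of lengths $w_j$. So for any nonincreasing $h\ge0$,
\begin{equation}\label{eq:riemann}
\sum_{j\in\mathrm{cell}}w_j\,h(t_j/\delta)\le\omega h(0)+\delta\int_0^\infty h .
\end{equation}

\emph{Small clusters.} Here $\delta=b^{-2}$. Write $\psi_j-s_j=e_j^{(1)}+e_j^{(2)}$, where $e_j^{(1)}=s_j(\Psi(t_j/\delta)-1)$ and $|e_j^{(2)}|\le|\eta_j|/\delta$. For each block define vectors indexed by $k\in\Sm$:
\[
\mathbf B_l=(B_{kl})_k,\qquad \mathbf D_l=\Big(\sum_{j\in\J_{kl}}(\psi_j-s_j)\Big)_k .
\]
Given $\mathcal F$, the pairs $(\mathbf B_l,\mathbf D_l)$ are independent over $l$. They are centered, because they are odd in the signs of their block. Put $C^B=\sum_l\E[\mathbf B_l\mathbf B_l'\mid\mathcal F]$. Define $C^D$ likewise, and define $C^{(1)}$ and $C^{(2)}$ from the two parts of $\mathbf D_l$.

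We have $C^B=\diag(q_k)$, so $\|C^B\|_F\le\sqrt Q$. The matrix $C^{(1)}$ is diagonal with entries $\sum_{j\in\J_k}(1-\Psi(t_j/\delta))^2\le q_k$. By \eqref{eq:riemann},
\[
\|C^{(1)}\|_F^2\le Q\sum_jw_j(1-\Psi(t_j/\delta))^2\le Qb(\omega+\delta)\le2Q/b .
\]
Also $\tr C^{(2)}\le\sum_{k,l}m_{kl}^2\,\omega/\delta^2\le\sqrt Q/b$. Since $0\preceq C^D\preceq2C^{(1)}+2C^{(2)}$, we get $\|C^D\|_F\le C\sqrt{Q/b}$.

In a sum over ordered pairs of distinct blocks, the term $(l,l')$ can be correlated only with itself and with $(l',l)$. Therefore
\[
\E\Big[\Big(\sum_{l\ne l'}g_lg_{l'}\mathbf D_l'\mathbf B_{l'}\Big)^2\Bigm|\mathcal F\Big]\le2\tr(C^DC^B)\le CQ/\sqrt b ,
\]
and the same bound holds with $\mathbf D_{l'}$ in place of $\mathbf B_{l'}$. Moreover $m_{kl}-1\le q_k/b$, so $\sum_{k\in\Sm}\sum_l(B_{kl}^2-m_{kl})$ is centered with variance at most $2Q/b$. As $\kappa^2Q=O(1)$,
\begin{equation}\label{eq:small}
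\sum_{k\in\Sm}\tau_kx_k(g)^2-\kappa\sum_l\|\mathbf B_l+\mathbf D_l\|^2
=\kappa\sum_{k\in\Sm}\Big\{\Big(\sum_lg_lB_{kl}\Big)^2-q_k\Big\}+o_p(1).
\end{equation}

\emph{Large clusters.} Here $\delta=Q^{-1/10}/b$, which eventually exceeds $\omega$. Write $\tilde O(Q^c)$ for a term whose expected absolute value is at most $Q^{c+o(1)}$. Powers of $b$ are absorbed in this notation, and $q_k$ and $1/w_j$ both equal $Q^{1/2+o(1)}$.

Let $\Gamma_l=\sum w_is_i$, summed over the large cell of block $l$, so that $\E[\Gamma_l^2\mid\mathcal F]\le\omega$. For $j$ in that cell, Taylor's theorem gives
\[
\psi_j=s_j-\frac{\Psi'(t_j/\delta)}\delta\Gamma_l
+s_j\{\Psi(t_j/\delta)-1\}
+\frac{\Psi'(t_j/\delta)}\delta(\Gamma_l-\eta_j)+O(\eta_j^2/\delta^2).
\]
Sum over $j\in\J_{kl}$. Each of the last three terms contributes $\tilde O(Q^{1/5})$, for the following reasons.
\begin{itemize}
\item The first sum has conditional variance at most $Q^{1/2+o(1)}\delta$, by \eqref{eq:riemann}.
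\item For the second, $\E[(\Gamma_l-\eta_j)^2\mid\mathcal F]\le\omega(t_j+\omega)$ and $\Psi'(x)\sqrt{x+1}\le Ce^{-x}$. So \eqref{eq:riemann} bounds its expected absolute value by $Q^{1/2+o(1)}\sqrt{\omega\delta}$.
\item The third has expected absolute value at most $Cq_k\omega/\delta^2$.
\end{itemize}
Thus
\begin{equation}\label{eq:cellsum}
\sum_{j\in\J_{kl}}\psi_j=B_{kl}-\Gamma_lA_{kl}+\tilde O(Q^{1/5}),\qquad
A_{kl}=\frac1\delta\sum_{j\in\J_{kl}}\Psi'(t_j/\delta).
\end{equation}

We now show that $A_{kl}$ is nearly nonrandom and nearly the same in all blocks. For fixed $l$, the indicators $\one\{l(j)=l\}$ have mean $1/b$ and nonpositive covariances. To see this, note that they are exchangeable within a cluster and that $\mathrm{Var}(m_{kl})\le(q_k/b)(1-1/b)$, since $m_{kl}$ takes at most two adjacent values. In sums over the sub-clusters $i$ of the large clusters, put
\[
t_l(x)=\sum_iw_i\one\{l(i)=l,\ a_i<x\},\qquad \bar t(x)=\frac1b\sum_iw_iP_0(a_i<x).
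\]
Then $t_l(x)$ has mean $\bar t(x)$ and variance at most $\omega$. Removing the term $i=j$ and conditioning on $a_j$ gives $\E|t_l(a_j)-\bar t(a_j)|\le2\sqrt\omega$.

For $j\in\J_{kl}$ we have $t_j=t_l(a_j)$. Replacing $t_j$ by $\bar t(a_j)$ in $A_{kl}$ therefore causes an expected error of at most $Cq_k\sqrt\omega/\delta^2$. The resulting sum has standard deviation at most $\sqrt{q_k}/\delta$. Hence
\begin{equation}\label{eq:A}
A_{kl}=A_k+\tilde O(Q^{9/20}),\qquad A_k=\frac1{b\delta}\sum_{j\in\J_k}\E_0\Psi'(\bar t(a_j)/\delta).
\end{equation}
The function $\bar t$ is continuous and $\bar t(\infty)\ge b^{-11}$. Consequently
\[
\sum_{k\in\Lg}\frac{q_k}QA_k=\frac1\delta\int\Psi'(\bar t/\delta)\,d\bar t=\Psi(\bar t(\infty)/\delta)\to1 .
\]
We choose $u_k=A_k/\sqrt{q_k}$. The last display shows that $\|u\|=Q^{1/4+o(1)}$.

Since $1-\psi_j^2=\Psi'(t_j/\delta)+O(|\eta_j|/\delta)$, equation \eqref{eq:A} also gives $\hat u_k/(b\delta)=u_k+\tilde O(Q^{1/5})$. So the unit vectors in the directions of $\hat u$ and $u$ differ by $\tilde O(Q^{-1/20})$. The matrix $M_u$ is a Lipschitz function of $u/\|u\|$ in operator norm. This follows from
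\[
M_u=I-\frac{uu'}{u'u}-\Sigma^{-1}+\frac{\Sigma^{-1}uu'\Sigma^{-1}}{u'\Sigma^{-1}u},\qquad \Sigma=I+\diag(\tau),
\]
because the $\tau_k$ are bounded.

Conditioning on $\mathcal F$ shows that $\Gamma_l(A_{kl}-A_k)=\tilde O(Q^{1/5})$. By \eqref{eq:cellsum}, for $k\in\Lg$,
\[
x_k(g)=\frac1{\sqrt{q_k}}\sum_lg_lB_{kl}-u_k\sum_lg_l\Gamma_l+\tilde O(Q^{-1/20}).
\]
Both leading terms are $\tilde O(1)$, and $M_uu=0$. Therefore $\Lambda_{\hat u}(x(g))$ differs by $o_p(1)$ from $\Lambda_u(y)$ evaluated at the signs $s^g$. Together with \eqref{eq:small}, this proves \eqref{eq:linear} with $C_0=\tr M_u+\kappa\sum_l\|\mathbf B_l+\mathbf D_l\|^2$.

\subsection*{Step 4. The randomization distribution}

Let $g$ and $g'$ be independent and uniform on $\mathbf G$, and put $d_j=g_{l(j)}g'_{l(j)}$. Under $P_0$, $s^g$ is a vector of independent fair signs that is independent of $d$, and $s^{g'}=s^gd$ coordinatewise. We construct independent fair signs $d_j^*$, without using $s^g$, such that $\max_jP(d_j\ne d^*_j)\to0$.

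Condition on $(g_lg_l')_{l\le b}$. The vectors $(d_j)_{j\in\J_k}$ are then exchangeable and independent over $k$, so we treat each cluster separately.
\begin{itemize}
\item Suppose $q_k\le b^{1/4}$. The blocks of the cluster form a sample without replacement. It can be coupled to a sample with replacement, except with probability $q_k^2/b\le b^{-1/2}$. The resulting independent signs have mean $b^{-1}\sum_lg_lg_l'$. Each can be coupled to a fair sign with unconditional error probability at most $b^{-1/2}$.
\item Suppose $q_k>b^{1/4}$. Draw an independent sum of $q_k$ fair signs, and change a uniformly chosen minimal set of coordinates of $d$ to match that sum. The result is exchangeable with a binomial count, so it consists of independent fair signs. Unconditionally, $\E(\sum_{j\in\J_k}d_j)^2=\E\sum_lm_{kl}^2\le q_k+q_k^2/b$. Each coordinate is therefore changed with probability at most $(q_k^{-1}+b^{-1})^{1/2}$.
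\end{itemize}

The function $f$ is a linear combination of products $s_js_{j'}$ with $j\ne j'$. Its null variance is at most $2\|M_u\|_F^2+4\nu=O(1)$. By orthogonality,
\[
\E_0\{f(s^gd)-f(s^gd^*)\}^2\le8\max_jP(d_j\ne d_j^*)\,\mathrm{Var}_0f\to0 .
\]
Since $f(s^gd^*)$ is an independent copy of $f(s^g)$, the variables $f(s^g)$ and $f(s^{g'})$ are asymptotically independent.

\subsection*{Step 5. Conclusion}

By \eqref{eq:signal}, the laws of $T^G$ under the two hypotheses are tight, and their variances are bounded away from zero. Pass to a subsequence along which they converge, with limiting distribution functions $F_0$ and $F_1$. A polynomial $p$ of degree two in normal variables satisfies $P(|p-x|\le\epsilon)\le C(\epsilon/\mathrm{sd}(p))^{1/2}$ \citep{cw}. So $F_0$ and $F_1$ are continuous.

By Step 1, $f(s)$ converges in distribution to $F_0$ under $P_0$ and to $F_1$ under $P_\rho$. Here replacing $y$ by $\tilde y$ is harmless, because $\|M_u\|\le1$ and $\|\tilde y-y\|\le Q^{-1/4+o(1)}$.

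By \eqref{eq:linear} and Step 4, $(T(g)-C_0,T(g')-C_0)$ converges under $P_0$ to a pair of independent draws from $F_0$. Hence $2^{-b}\#\{g:T(g)-C_0\le c\}$ has mean tending to $F_0(c)$ and variance tending to zero, as in \citet{hoeffding}. Its convergence in probability carries over to $P_\rho$, and so does \eqref{eq:linear}.

Fix $\alpha'\in(0,\alpha)$ and choose $c$ with $F_0(c)=1-\alpha'$. With $P_\rho$-probability tending to one, $\hat c-C_0\le c$. The power is therefore at least $1-F_1(c)-o(1)$. The test that rejects when $T^G>c$ is a Neyman--Pearson test in $\mathcal E_u$ of level $\alpha'+o(1)$. By concavity in the level, $1-F_1(c)\ge(\alpha'/\alpha)\pi(\mathcal E_u)-o(1)$. Letting $\alpha'\uparrow\alpha$, the power is at least $\pi(\mathcal E_u)-o(1)$. By \eqref{eq:envelope}, it is at least $\pi^*-o(1)$. \qed

\section{Proof of Theorem \ref{thm:power}(b)}\label{app:global}

Take any sequence of correlations and pass to a subsequence. If $\rho\sqrt D$ is bounded, part (c) applies. It remains to show that $\pi_E(\rho)\to1$ when $\rho\sqrt D\to\infty$. Since $D\to\infty$, a further subsequence falls into one of the four cases below. All estimates are uniform in $\sigma$.

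\paragraph{Case 1: $\rho\to0$.} Deleting a sub-cluster outside cluster 1 changes $\sqrt D$ by at most 2. So for any fixed $h>0$ there is a sub-design whose value $D'$ satisfies $\rho\sqrt{D'}\to h$. By Appendix \ref{app:local}, our test on that sub-design has power at least $\pi(\mathcal E_u)-o(1)$.

If $L$ is the likelihood ratio in $\mathcal E_u$, the test that rejects when $L>1/\alpha$ has level $\alpha$. Its type II error is at most
\[
\alpha^{-1/2}\E_0\sqrt L=\alpha^{-1/2}e^{-\nu/8}\prod_i\Big(\frac{2\sqrt{1+\lambda_i}}{2+\lambda_i}\Big)^{1/2}.
\]
This tends to zero as $\sum_i\lambda_i^2+2\nu\to\infty$. By \eqref{eq:signal}, that quantity is at least $(2h/\pi)^2-o(1)$. Now let $h\to\infty$.

\paragraph{Case 2: $\liminf\rho>0$ and the number of clusters with $q_k\ge2$ diverges.} Compute \eqref{eq:triple} on $N\to\infty$ disjoint triples of clusters, obtaining $\Xi_1,\dots,\Xi_N$. These are independent. Under the null each is symmetric, since reflecting $R_{11},R_{21},R_{31}$ changes its sign. So the sign-change randomization test based on $\sum_i\Xi_i$ is exact. Its critical value is at most $8\sqrt{N/\alpha}$, by Chebyshev's inequality. Under the alternative, the sum has mean at least $N\rho/\pi$ and variance at most $64N$. The power tends to one.

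\paragraph{Case 3: $q_2\to\infty$ and $\rho$ has a limit in $(0,1)$.} Form $m=q_2$ disjoint pairs across clusters 1 and 2. Apply the two-sided sign test to their differences, with random tie-breaking. This test is exact.

Given $V=(V_1,V_2)$, the signs are independent with means $\mu(V_1\cos\vartheta_l-V_2\sin\vartheta_l)$, where $\vartheta_l\in(0,\pi/2)$ depends on the scales. Since $\cos\vartheta_l+\sin\vartheta_l\ge1$, the average of these means has derivative at least some $c_K>0$ in the direction $(1,-1)$ on the disc $\|V\|\le K$. By Fubini's theorem, and then letting $K\to\infty$, this average exceeds $m^{-1/4}$ in absolute value with probability tending to one. By Chebyshev's inequality, the sum of the signs then exceeds $m^{3/4}/2$ in absolute value with probability tending to one. The critical value is $O(\sqrt m)$.

\paragraph{Case 4: $q_2\to\infty$ and $\rho\to1$.} Fix $b_0$ with $6\cdot2^{-b_0}\le\alpha$, and deal clusters 1 and 2 at random into $b_0$ blocks. Let $\tm_{kl}(a)$ be the $a$-trimmed mean of the $R_j$ in cluster $k$ and block $l$, that is, the average of their quantile function over $[a,1-a]$. In each block form three contrasts:
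\[
\tm_{1l}(0.1)-\tm_{1l}(0.4),\qquad \tm_{2l}(0.1)-\tm_{2l}(0.4),\qquad \tm_{1l}(0.25)-\tm_{2l}(0.25).
\]
Each is shift invariant and changes sign when the block is reflected. For each contrast, sum its signs over the blocks, and use the largest of the three absolute sums as the statistic. The randomization test over block reflections is exact. At most six reflections give the value $b_0$. So the test rejects whenever some contrast has the same nonzero sign in all blocks.

Let $\bar\sigma_k$ be the quantile function of the scales in cluster $k$, and fix $\epsilon\in(0,0.01)$. Since $\rho\to1$, the fraction of $j\in\J_k$ with $|Z_j/V_k-1|>\epsilon$ tends to zero in probability. Each block is a simple random sample of diverging size from the cluster. Hence, with probability tending to one, the quantile function of the $R_j/V_k$ in every block lies between
\[
(1-\epsilon)\bar\sigma_k(p-\epsilon)\quad\text{and}\quad(1+\epsilon)\bar\sigma_k(p+\epsilon)\qquad\text{for all }p\in[0.1,0.9].
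\]

Suppose first that $\bar\sigma_k(0.8)>10\,\bar\sigma_k(0.7)$ for some $k\in\{1,2\}$. Then in every block
\[
\frac{\tm_{kl}(0.1)}{V_k}\ge\frac{0.09\times0.99}{0.8}\,\bar\sigma_k(0.8)>1.1\,\bar\sigma_k(0.7)>\frac{\tm_{kl}(0.4)}{V_k},
\]
and the test rejects.

Otherwise put $\bar m_k=2\int_{0.25}^{0.75}\bar\sigma_k(p)\,dp$. For both clusters, $\bar m_k\ge0.1\,\bar\sigma_k(0.7)\ge0.01\,\bar\sigma_k(0.8)$. Shifting $p$ by $\epsilon$ changes the integral by at most $\epsilon\bar\sigma_k(0.8)$. So in every block
\[
\tm_{kl}(0.25)=V_k\bar m_k(1+O(\epsilon)),
\]
with an absolute constant in the error term. The third contrast then has the same sign in all blocks, unless $\log|V_1/V_2|$ falls in a given interval of length $O(\epsilon)$. This has probability $O(\epsilon)$, because $\log|V_1/V_2|$ has a bounded density. Letting $\epsilon\to0$ completes the proof. \qed

\begin{thebibliography}{99}

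\bibitem[Bayer and Diaconis(1992)]{bd}
Bayer, D. and P. Diaconis (1992). Trailing the dovetail shuffle to its lair. \emph{Annals of Applied Probability} 2, 294--313.

\bibitem[Brown and Mood(1951)]{bm}
Brown, G. W. and A. M. Mood (1951). On median tests for linear hypotheses. \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 159--166.

\bibitem[Cai(2021)]{cai}
Cai, Y. (2021). A modified randomization test for the level of clustering. arXiv:2105.01008.

\bibitem[Canay et al.(2017)]{crs}
Canay, I. A., J. P. Romano and A. M. Shaikh (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85, 1013--1030.

\bibitem[Carbery and Wright(2001)]{cw}
Carbery, A. and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbf R^n$. \emph{Mathematical Research Letters} 8, 233--248.

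\bibitem[Friedman(1937)]{friedman}
Friedman, M. (1937). The use of ranks to avoid the assumption of normality implicit in the analysis of variance. \emph{Journal of the American Statistical Association} 32, 675--701.

\bibitem[H\'ajek(1968)]{hajek}
H\'ajek, J. (1968). Asymptotic normality of simple linear rank statistics under alternatives. \emph{Annals of Mathematical Statistics} 39, 325--346.

\bibitem[Halkiewicz(2026)]{halk}
Halkiewicz, S. M. S. (2026). Exact inference in fixed-effect regressions with concentrated identifying variation. arXiv:2608.04839.

\bibitem[Hoeffding(1952)]{hoeffding}
Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Annals of Mathematical Statistics} 23, 169--192.

\bibitem[Ibragimov and M\"uller(2016)]{im}
Ibragimov, R. and U. K. M\"uller (2016). Inference with few heterogeneous clusters. \emph{Review of Economics and Statistics} 98, 83--96.

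\bibitem[Lehmann and Romano(2005)]{lr}
Lehmann, E. L. and J. P. Romano (2005). \emph{Testing Statistical Hypotheses} (3rd ed.). Springer.

\bibitem[MacKinnon et al.(2023)]{mnw}
MacKinnon, J. G., M. \O. Nielsen and M. D. Webb (2023). Testing for the appropriate level of clustering in linear regression models. \emph{Journal of Econometrics} 235, 2027--2056.

\bibitem[Prokhorov(1953)]{prokhorov}
Prokhorov, Yu. V. (1953). Asymptotic behavior of the binomial distribution. \emph{Uspekhi Matematicheskikh Nauk} 8(3), 135--142.

\bibitem[Ranga Rao(1962)]{rao}
Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Annals of Mathematical Statistics} 33, 659--680.

\bibitem[Spector et al.(2025)]{sbc}
Spector, A., R. F. Barber and E. Cand\`es (2025). Mosaic inference on panel data. arXiv:2506.03599.

\end{thebibliography}

\end{document}
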